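\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\ord}{{\rm ord}}

\begin{document}

\title[Small semistable mod 2 representations]{Small semistable mod 2 representations via quadratic class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming GRH, Brumer and Kramer classified the irreducible semistable mod 2 Galois representations whose bad primes have product $N\le79$ or $N=97$. We give a simpler proof. Their machine computations of ray class groups are replaced by class numbers of quadratic fields, one lemma on central extensions, and Minkowski's bound in one quartic field.
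\end{abstract}

\maketitle

\section{Introduction}

This note reproves the classification theorem of \cite{BK}. Throughout, GRH is assumed and $N$ is odd and squarefree, with $N\le 79$ or $N=97$. For $M/\Q$ Galois, $\Gal(M/\Q)^u$ is the ramification group at a prime over 2, in the upper numbering of \cite[IV]{Se1}. The dihedral group of order $2h$ is $D_h$, and a {\em $2$-extension} is a Galois extension of 2-power degree.

\begin{Def}[\cite{BK1,BK}]
Call a Galois extension $M/\Q$ {\em controlled} if it is unramified at the primes not dividing $2N$, its ramification degrees at the primes dividing $N$ are at most 2, and $\Gal(M/\Q)^u=1$ for $u>1$. A finite $\F_2[G_\Q]$-module $V$ is {\em semistable with bad set $N$} if $\Q(V)$ is controlled and ramifies at every prime dividing $N$.
\end{Def}

The usual requirement $(\sigma-1)^2V=0$, for $\sigma$ in an inertia group at a bad prime, is automatic here because $\sigma^2=1$.

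\begin{theorem}[GRH, {\cite[Thm.~6.3]{BK}}]\label{main}
Consider the irreducible $\F_2[G_\Q]$-modules $V$ that are semistable with bad set $N$.
\begin{enumerate}[{\rm i)}]
\item There are none for $N=3,5,7,13,15,17,21,33,39,41,55,57,65,69,77$.
\item There is exactly one, of dimension $2$, for $N=11$, $19$, $23$, $29$, $31$, $35$, $37$, $43$, $51$, $53$, $61$.
\item There is exactly one for $N=23,31,47,71$.
\item For $N=59,67,73,79,97$, all of them factor through one quotient $\overline G$ of $G_\Q$, respectively $D_9$, $D_3\times\cA_5$, $\cA_5$, $D_3\times D_5$, $\SL_2(\F_8)$.
\end{enumerate}
\end{theorem}

The value 69 is not listed in \cite{BK}, but costs nothing extra.

A compositum of controlled fields is controlled, since tame inertia is procyclic and the upper numbering passes to quotients. Let $L$ be the maximal controlled field and $G=\Gal(L/\Q)$. By Kronecker--Weber, the maximal abelian subfield of $L$ is
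$$E=\Q(i,\sqrt p\;:\;p\mid N),$$
so $G^{ab}$ has exponent 2. Let $\Omega$ be the maximal abelian extension of $E$ of odd degree in $L$. For $N=67,73,97$, let $K$ be the modular field of Prop.~\ref{K}, and otherwise put $K=\Q$. Theorem \ref{main} will follow from one statement.

\begin{theorem}[GRH]\label{struct}
$L$ is a $2$-extension of $\Omega K$.
\end{theorem}

The proof sketched in \cite{BK} treats each $N$ separately. It climbs through ray class fields computed with Magma, over base fields of degree up to 24, and then sieves the possible decomposition types of 2. We make no attempt to find the top of that tower. Lemma \ref{nine} shows that a failure of Theorem \ref{struct} multiplies the degree of any known 2-extension of $\Omega K$ by at least 9. It is therefore enough to exhibit a 2-extension of the right order of magnitude, and the degrees of ours come from closed formulas. Only $N=97$ needs its own argument. The tabulated data we quote are class numbers and units of quadratic fields, seven elliptic curves of rank one, and three Hecke eigenvalues.

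Comparing an explicit subfield with Odlyzko's bound is the method of Fontaine \cite{Fo} and Schoof \cite{Sc1,Sc2}, and is also that of \cite{BK}. Lemma \ref{nine} is a relative of \cite[Cor.~3.2]{Sc1}. Descending odd class groups to small subfields by group theory is familiar from \cite{Ya} and \cite[\S3]{BK3}, and square roots of units occur in \cite[\S2]{BK3}. We take from \cite{BK} the choice of modular fields and the use of the Schur multiplier of $\SL_2(\F_8)$. No lemma of \cite{BK} is assumed.

Degree bounds are set up in \S\ref{Bounds}. We find $\Omega$ and $K$ in \S\ref{Sub} and build 2-extensions in \S\ref{Two}. Theorem \ref{struct} is proved in \S\ref{Odd}, and \S\ref{Com} contains a comment on the discriminant formula of \cite{BK}.

\section{Degree bounds}\label{Bounds}

We use Odlyzko's inequality \cite[\S2]{Od}. Let $b>0$. Put $f(x)=g(x/b)$, where $g(t)=(1-t)\cos\pi t+\pi^{-1}\sin\pi t$ on $[0,1]$ and $g(t)=0$ for $t>1$. Under GRH, a number field of degree $n$ and root discriminant $\varrho$ satisfies $\log\varrho\ge\alpha_b-\beta_b/n$, with
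$$
\alpha_b=\log(8\pi e^\gamma)-\int_0^\infty\frac{1-f(x)}{2\sinh(x/2)}\,dx,\qquad
\beta_b=4\int_0^\infty f(x)\cosh(x/2)\,dx .
$$
The integrals are elementary. With $s$ running over $b/2,\,3b/2,\,5b/2,\dots$,
$$
\alpha_b=\log(8\pi e^\gamma)-b\pi^2\sum_s\left(\frac{1}{s(s^2+\pi^2)}-\frac{2(1+e^{-s})}{(s^2+\pi^2)^2}\right),\quad
\beta_b=\frac{8\pi^2b\,(1+\cosh\frac b2)}{(\pi^2+b^2/4)^2}.
$$
Rounding $\alpha_b$ down and $\beta_b$ up, the values $b=9,12,14,17,25$ give the pairs
$$
(\alpha,\beta)=(3.301,\,36.1),\ (3.4585,\,91.3),\ (3.526,\,176),\ (3.597,\,490),\ (3.694,\,9600).
$$
Let $\nu(y)$ be the least positive value of $\beta/(\alpha-\log(4\sqrt y))$ over these pairs. Then $\nu$ is increasing, and a field with $\varrho\le4\sqrt y$ has degree at most $\nu(y)$. Upper bounds for $\nu(N)$ appear in Table \ref{big}. For $N\ge29$ they are a little weaker than those read from Odlyzko's tables in \cite[Table 2]{BK}.

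For a finite Galois extension $M/\Q$, Hilbert's formula for the different reads
$$\ord_2(\varrho_M)=\int_{-1}^\infty\bigl(1-|\Gal(M/\Q)^u|^{-1}\bigr)\,du .$$
If $M$ is controlled, the odd part of $\varrho_M$ is at most $\sqrt N$. Hence
\begin{equation}\label{deg}
[M:\Q]\le\nu(4^{-\delta}N),\qquad\text{where }\ \delta=\int_{-1}^1\frac{du}{|\Gal(M/\Q)^u|}.
\end{equation}
In particular, $L$ is a number field and $[L:\Q]\le\nu(N)$.

\section{Dihedral and modular subfields}\label{Sub}

The following criterion is standard, cf.\ \cite[Lem.~3.1]{BK1}.

\begin{lemma}\label{cond}
Let $k\subseteq M$ be Galois over $\Q$, with $M/k$ abelian and unramified at odd primes. Suppose that $k$ is controlled, with ramification degree at most $2$ over $2$. Then $M$ is controlled if and only if the conductor exponents of $M/k$ over $2$ are at most $2$.
\end{lemma}

\begin{proof}
The Herbrand function $\psi$ of $k$ at 2 fixes 1. For $u>1$ the group $\Gal(M/\Q)^u$ acts trivially on $k$, so it equals $\Gal(M/k)^{\psi(u)}$. By local class field theory, these groups all vanish exactly when the conductor exponent is at most 2.
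\end{proof}

Let $h(d)$ be the class number of $\Q(\sqrt{-d})$. The standard tables \cite[App.~B]{Co} give the following values.

{\small
$$
\begin{array}{c|cccccccccccccccc}
d&5&13&17&21&29&33&37&41&53&57&61&65&69&73&77&97\\ \hline
h(d)&2&2&4&4&6&4&2&8&6&4&6&8&8&4&8&4
\end{array}
$$
$$
\begin{array}{c|ccccccccccccccccc}
d&3&7&11&15&19&23&31&35&39&43&47&51&55&59&67&71&79\\ \hline
h(d)&1&1&1&2&1&3&3&2&4&1&5&2&4&3&1&7&5
\end{array}
$$}

\noindent For the same $d$, the class number of $\Q(\sqrt d)$ is a power of 2, except that it is 3 for $d=79$. Among those $d\equiv5\bmod 8$, the fundamental unit lies in $\Z[\sqrt d]$ only for $d=37$.

For $m\ne1$ a positive or negative divisor of $N$, let $\Omega_m$ be the maximal subextension of odd degree in the ray class field of $\Q(\sqrt m)$ modulo 2. Call that degree $h_m$. Conjugation inverts the ray class group, since an ideal prime to 2 has odd norm.

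\begin{proposition}\label{Omega}
$\Omega$ is the compositum of $E$ and the $\Omega_m$. Each $\Gal(\Omega_m/\Q)$ is $D_{h_m}$, and $h_m=1$ apart from the following cases:
$$
\begin{array}{l}
h_m=3\ \text{ for }\ m=37,\,79\ \text{ and }\ -m=11,19,23,29,31,35,43,51,53,61,67;\\[2pt]
h_{-47}=h_{-79}=5,\qquad h_{-71}=7,\qquad h_{-59}=9.
\end{array}
$$
In particular, $\Gal(\Omega/E)$ is cyclic.
\end{proposition}

\begin{proof}
By Lemma \ref{cond}, $\Omega_m\subseteq L$. Conversely, $\Gal(\Omega/\Q)$ is a semidirect product of $\Gal(\Omega/E)$ by the elementary 2-group $\Gal(E/\Q)$, and $\Gal(\Omega/E)$ is a sum of eigenspaces. The trivial character does not occur, as $G^{ab}$ is a 2-group. The eigenspace for the character of $\Q(\sqrt m)$ comes from an abelian extension of $\Q(\sqrt m)$ of odd degree. That extension is unramified outside 2 and tame at 2, so it lies in $\Omega_m$.

Now $h_m$ is the odd part of the class number of $\Q(\sqrt m)$, multiplied by 3 when $m\equiv5\bmod8$ and all units are $1\bmod 2$. This gives the list. For $m=-59$, the ray class of a prime over 3 has order 9, because $x^2+59y^2=27$ has no solution. Finally, only $N=79$ has two divisors $m$ with $h_m>1$, and these $h_m$ are coprime.
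\end{proof}

We recall two sources of controlled fields. If a finite flat commutative group scheme over $\Z_2$ is killed by 2, then $G_{\Q_2}^u$ fixes its points for $u>1$ \cite[Thm.~A]{Fo}. If an abelian variety is semistable at an odd prime, then inertia there acts on its 2-torsion through a group of order at most 2 \cite{Gr}. Thus $\Q(J[2])\subseteq L$ whenever $J/\Q$ is semistable and good outside $N$.

\begin{proposition}\label{K}
For $N=67,73,97$, there is a Galois subfield $K$ of $L$ with group $\SL_2(\F_q)$, where $q=4,4,8$ respectively.
\end{proposition}

\begin{proof}
There is a newform of weight 2 on $\Gamma_0(N)$, with Atkin--Lehner sign $+1$, whose coefficient field is generated by $a_3$. Here $a_3$ is a root of $x^2+3x+1$ for $N=67,73$ and of $x^3+4x^2+3x-1$ for $N=97$ \cite{LMF}. These polynomials are irreducible mod 2. The 2-torsion of the associated semistable quotient of $J_0(N)$ gives $\rho:G\to\SL_2(\F_q)$, with a trace outside $\F_2$. So the image has an element of odd order greater than 3.

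By Dickson's list \cite[II.8.27]{Hu}, a proper subgroup with such an element either has a nontrivial cyclic quotient of odd order, or is $D_h$ with $h>3$ odd. The first case is impossible because $G^{ab}$ is a 2-group, and the second because $[\Omega:E]\le3$. Hence $\rho$ is onto.
\end{proof}

\begin{proof}[Theorem \ref{struct} implies Theorem \ref{main}]
Let $\overline G$ be the Galois group of the compositum of $K$ and the $\Omega_m$ with $h_m>1$. The kernel of $G\to\overline G$ is a 2-group, so it acts trivially on every irreducible $\F_2[G]$-module. Props.~\ref{Omega} and \ref{K} now give (iv).

In (i), either $\overline G=1$, or $N=33,55,57,69,77$ and the compositum is $\Omega_{-11}$, $\Omega_{-19}$ or $\Omega_{-23}$, which is unramified at one prime of $N$. In (ii) and (iii), the compositum is a single $\Omega_m$ with $|m|=N$, and $\overline G=D_h$ with $h=3,5$ or 7. Since $2$ and $-1$ generate $(\Z/h)^\times$, this group has exactly one nontrivial irreducible module over $\F_2$. It is faithful, of dimension $h-1$.
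\end{proof}

\section{Three kinds of 2-extensions}\label{Two}

{\bf Ring class fields.} For $d\mid N$ with $1<d\equiv1\bmod4$, let $R_d$ be the ray class field of $\Q(\sqrt{-d})$ modulo 2. It is controlled by Lemma \ref{cond}. Since $(\cO/2)^\times$ has order 2 and the units are $\pm1$, we have $[R_d:\Q]=4h(d)$, and inertia at 2 has order 4. Moreover, $R_d$ is a 2-extension of $\Omega_{-d}$.

\smallskip
{\bf Square roots of units.} Let $k\subseteq L$ be Galois over $\Q$ and unramified at 2, with signature $(r_1,r_2)$. Let $U(k)$ be generated over $k$ by the square roots of all its units. Each such square root gives an extension of conductor dividing $4\infty$, so $U(k)$ is controlled. Dirichlet's theorem gives $[U(k):k]=2^{r_1+r_2}$. For $d\mid N$ with $d\equiv3\bmod4$, let $H_d$ be the Hilbert class field of $\Q(\sqrt{-d})$ and $U_d=U(H_d)$. Then $[U_d:\Q]=2h(d)\cdot2^{h(d)}$.

\smallskip
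{\bf Halves of rational points.} For $N=37,43,53,57,61,77,79$, the curve $C$ labeled $N$a1 in \cite{Cr} has conductor $N$ and $C(\Q)\simeq\Z$. Let $T_N$ be the field generated by the four halves of a generator $P$.

This is the 2-division field of the 1-motive $[\Z\to C]$ defined by $P$, whose 2-torsion is finite flat at every good prime. At $p\mid N$, Tate's uniformization shows that $T_N$ is generated over $\Q_p^{nr}$ by square roots. Thus $T_N$ is controlled.

Since $C$ has no rational 2-torsion and $G$ has no quotient of order 3, the field $\Q(C[2])$ has group $\cS_3$. It therefore lies in $\Omega$. The group $\Gal(T_N/\Q)$ permutes the four halves, maps onto $\cS_3$ and has no fixed point, so it is $\cS_4$.

\smallskip
Let $B$ be the compositum of $\Omega K$ and the fields in row $N$ of Table \ref{big}.

\begin{table}[ht]
{\small
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$N$&fields&$n$&$\nu(N)<$&$N$&fields&$n$&$\nu(N)<$\\ \hline
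15&$U_{15}$&16&65&55&$U_{55}$&384&1295\\
21&$R_{21}$&16&93&57&$R_{57},\,T_{57}$&192&1490\\
29&$R_{29}$&24&157&59$^*$&$U_{59}$&144&1745\\
31&$U_{31}$&48&183&61$^*$&$R_{61},\,T_{61}$&96&2090\\
33&$R_{33}$&48&218&65$^*$&$R_{65},\,U(\Q(\sqrt5,\sqrt{13}))$&128&3355\\
35&$U_{35}$&48&264&67&none&720&4525\\
37&$R_{37},\,T_{37}$&96&331&69&$U(H_{23}(\sqrt{-3}))$&768&5235\\
39&$U_{39}$&128&380&71&$U_{71}$&1792&6175\\
41$^*$&$R_{41}$&32&425&73&$R_{73}$&960&7485\\
43$^*$&$T_{43}$&48&477&77$^*$&$R_{77},\,T_{77}$&384&12630\\
47&$U_{47}$&320&621&79&$U_{79},\,T_{79}$&3840&18900\\
51&$R_{17}$&96&860&97&$R_{97}$&8064&472000\\
53$^*$&$R_{53},\,T_{53}$&96&1050&&&&\\ \hline
\end{tabular}}
\smallskip
\caption{A divisor $n$ of $[B:\Q]$ and the bound on $[L:\Q]$}\label{big}
\end{table}

\begin{lemma}\label{B}
$B$ is a $2$-extension of $\Omega K$, and $n$ divides $[B:\Q]$.
\end{lemma}

\begin{proof}
Each listed field is a 2-extension of a subfield of $\Omega$, which proves the first claim. For the second, omit $K$ and $T_N$ for the moment. Take the least common multiple of $[\Omega:\Q]$ and the degrees found above, with two improvements.

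For $N=51$, the prime 3 is unramified in $R_{17}$, so $R_{17}(\sqrt{-3})$ has degree 32. For $N=65$, the group of $U(\Q(\sqrt5,\sqrt{13}))$ has order 64 and is killed by 4. The ray class modulo 2 of a prime over 3 in $\Q(\sqrt{-65})$ is not killed by 4, because $x^2+260y^2=81$ forces $y=0$. So adjoining $R_{65}$ at least doubles the degree.

The fields used so far are solvable, so adjoining $K$ multiplies the degree by $[K:\Q]$. In the rows containing $T_N$, their compositum has a Galois group with a normal Sylow 3-subgroup, which $\cS_4$ lacks. So it meets $T_N$ in $\Q(C[2])$, and adjoining $T_N$ multiplies the degree by 4. The result in each row is $n$.
\end{proof}

For the starred rows we need one local estimate.

\begin{lemma}\label{local}
If $N$ is starred in Table \ref{big}, then $|\Gal(B/\Q)^u|\le4$ for $u>1/3$.
\end{lemma}

\begin{proof}
Let $\Q_4=\Q_2(\mu_3)$ and let $W$ be its maximal abelian extension of conductor dividing 4. Fix $u>1/3$. The group $\Gal(W/\Q_2)^u$ has order at most $4$, the order of $(1+2\cO)/(1+4\cO)$. It suffices to show that the pro-2 group $\Phi=G_{\Q_2}^u\cap G_W$ fixes each field used to define $B$.

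Write $\cI$ for inertia and $\phi$ for a Frobenius at 2 in such a field. If $\langle\cI,\phi^2\rangle$ is abelian, then the completion is abelian over $\Q_4$ and so lies in $W$. This applies in the following cases.
\begin{enumerate}[i)]
\item The field $E$. It follows that $\Phi$ also fixes $\Omega$, since $[\Omega:E]$ is odd.
\item The fields $U(k)$ for $k=H_{59}$ and $k=\Q(\sqrt5,\sqrt{13})$. Both $k$ have completion $\Q_4$; for $H_{59}$, note that the principal prime $(2)$ of $\Q(\sqrt{-59})$ splits completely.
\item The fields $R_d$. Here $\cI$ has order 4 and $\phi$ normalizes a subgroup of order 2, so $\phi^2$ centralizes $\cI$.
\item The field $T_N$, if $C$ is ordinary at 2. The decomposition group fixes a nonzero point of $C[2]$, so it lies in a subgroup $D_4$ of $\cS_4$, in which $\phi^2$ is central. As $\cI$ is a 2-group, the lower and upper numberings agree up to 1. Thus $\cI_2=1$ and $\cI=\cI_1/\cI_2$ is abelian.
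\end{enumerate}

There remains $T_N$ with $C$ supersingular at 2. Then inertia acts on $C[2]$ through a group of order 3 \cite[\S1.11]{Se2}. So $\cI_1$ is either trivial or the four-group in $\cI=\cA_4$. In the latter case there is a single wild break $j$ in the lower numbering, and the upper break is $j/3\le1$. A ramified quadratic extension of a 2-adic field of absolute ramification degree 3 has break 1, 3, 5 or 6. Also $j\ne3$, since otherwise $\cI$ would centralize $\cI_j/\cI_{j+1}$ \cite[IV, Prop.~9]{Se1}. Hence $j=1$ and $G_{\Q_2}^u$ fixes $T_N$.
\end{proof}

\section{Excluding odd layers}\label{Odd}

Let $F$ be the maximal 2-extension of $\Omega K$ in $L$. It is Galois over $\Q$, contains $B$, and has no nontrivial 2-extension in $L$. Theorem \ref{struct} says that $L=F$. We use the fact that the Schur multiplier $H_2(\SL_2(\F_q),\Z)$ has order 2 for $q=4$ and is trivial for $q=8$ \cite[V.25.7]{Hu}.

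\begin{lemma}\label{nine}
If $1<[L:F]<60$, there is a field $M$ between $F$ and $L$, Galois over $\Q$, with $[M:F]$ odd and at least $9$.
\end{lemma}

\begin{proof}
Take $M\subseteq L$ minimal among the Galois extensions of $\Q$ properly containing $F$. Since $\Gal(L/F)$ is solvable, $A=\Gal(M/F)$ is an elementary abelian $p$-group, and $p$ is odd by the choice of $F$. It suffices to show that $|A|\ne p$.

If $|A|=p$, then $G$ acts on $A$ through $G^{ab}$, so $A$ is central in $X=\Gal(M/E)$. There is an exact sequence
$$H_2(X/A,\Z)\to A\to X^{ab}\to(X/A)^{ab}\to0 .$$
Now $X/A$ has a normal 2-subgroup with quotient $\Gal(\Omega/E)\times\Gal(K/\Q)$. The first factor is cyclic, and the second is perfect with multiplier of order at most 2. By the K\"unneth formula and the Hochschild--Serre spectral sequence, $H_2(X/A,\Z)$ is a 2-group. So $A$ injects into $X^{ab}$. This is absurd, since $X^{ab}$ and $(X/A)^{ab}$ both have odd part $\Gal(\Omega/E)$.
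\end{proof}

\begin{proof}[Proof of Theorem \ref{struct} for $N\ne97$]
When $K=\Q$, the theorem says that the commutator subgroup of $G$ is an extension of an abelian group by a 2-group. This property passes to quotients of $G$, and hence from $N$ to its divisors. Each $N$ missing from Table \ref{big} divides one of $33,35,39,51,57,69$, so we may assume that $N$ is in the table.

Suppose that $L\ne F$, and write $x=[F:B]$, a power of 2. In every row $\nu(N)<60n$, so Lemma \ref{nine} provides $M$ with
\begin{equation}\label{nx}
9xn\le[M:\Q]\le\nu(N).
\end{equation}
In the unstarred rows $\nu(N)<9n$, a contradiction.

In the starred rows $\nu(N)<36n$, so $x=1$ or $2$. For $u>1/3$, the 2-group $\Gal(M/\Q)^u$ has order at most $4x$ by Lemma \ref{local}, because $[M:F]$ is odd. Thus $\delta\ge1/(6x)$ in (\ref{deg}). Since $4^{-1/6}<0.8$ and $4^{-1/12}<0.9$, we obtain
$$9n\le\nu(0.8N)\ \text{ if }x=1,\qquad 18n\le\nu(0.9N)\ \text{ if }x=2 .$$
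Both inequalities are false, as we see by rounding $0.8N$ and $0.9N$ up to the next entry of Table \ref{big}:
$$
\begin{array}{c|ccccccc}
N&41&43&53&59&61&65&77\\ \hline
\nu(0.8N)<&218&264&477&860&860&1050&3355\\
9n&288&432&864&1296&864&1152&3456\\ \hline
\nu(0.9N)<&331&380&860&1295&1295&1745&6175\\
18n&576&864&1728&2592&1728&2304&6912
\end{array}
$$
Hence $L=F$.
\end{proof}

For $N=97$ we need one quartic field.

\begin{lemma}\label{quartic}
Let $k=\Q(i,\epsilon)$, where $\epsilon^2-3\epsilon-i=0$. Then $k$ has no nontrivial abelian extension of odd degree unramified outside $2$.
\end{lemma}

\begin{proof}
The polynomial has discriminant $9+4i$, a prime over 97. So $\cO_k=\Z[i,\epsilon]$ has discriminant $16\cdot97$, and the Minkowski bound is $\frac32\pi^{-2}\sqrt{1552}<6$. The primes $1+i$ and $2-i$ are inert in $k$, while $2+i$ splits into $(\epsilon-1)$ and $(\epsilon-2)$. Hence all primes of norm at most 5 are principal, and $k$ has class number 1. The unit $\epsilon$ generates $(\cO_k/(1+i))^\times=\F_4^\times$, so the ray class group modulo $1+i$ is trivial.
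\end{proof}

\begin{proof}[Proof of Theorem \ref{struct} for $N=97$]
Here $\Omega=E$. Put $R=R_{97}$ and $\Delta=\Gal(R/\Q)$. We show that $L=RK$.

\smallskip
{\em The $2$-part} (cf.\ \cite[Prop.~3.7]{BK1}). The group $\Delta$ is generalized dihedral of order 16, with abelianization $\Gal(E/\Q)$ of order 4. So $\Delta\simeq D_8$ and $R/\Q(\sqrt{-97})$ is cyclic. By Lemma \ref{cond}, $R$ is the maximal abelian extension of $\Q(\sqrt{-97})$ in $L$. A 2-group with cyclic abelianization is cyclic, so $R$ is the maximal 2-extension of $\Q$ in $L$.

The Galois closure of the field $k$ of Lemma \ref{quartic} is $\Q(i,\sqrt{9+4i},\sqrt{9-4i})$. It is controlled, with group $D_4$. It is therefore the subfield of $R$ fixed by the center $Z$ of $\Delta$, and $k$ is the fixed field of a noncentral involution $\tau$ of $\Delta/Z$.

\smallskip
{\em Splitting off $K$.} By Table \ref{big}, $J=\Gal(L/RK)$ has order at most 58. Let $\Pi$ be the last term of the derived series of $G$. Then $\Pi$ is perfect, $\Pi\cap J$ is solvable and $\Pi/(\Pi\cap J)\simeq\SL_2(\F_8)$. So every nontrivial quotient of $\Pi$ maps onto $\SL_2(\F_8)$, is nonabelian, and has an element of order 9.

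No group $\GL_r(\F_p)$ with $r\ge2$ and $p^r\le58$ has an element of order 9. Hence $\Pi$ acts trivially on each chief factor of $G$ inside $J$ and, being perfect, centralizes $J$. Since $\SL_2(\F_8)$ has trivial multiplier, $\Pi\cap J=1$. Thus $L=L'K$, where $L'=L^\Pi$ is solvable and $[L':R]\le58$.

\smallskip
{\em The solvable part.} Suppose that $L'\ne R$. Take $M\subseteq L'$ minimal among the Galois extensions of $\Q$ properly containing $R$. Then $A=\Gal(M/R)$ is an irreducible $\F_p[\Delta]$-module with $p$ odd, and $\Gal(M/\Q)=A\rtimes\Delta$. The dimension of $A$ is a power of 2. It is not 1, since otherwise $E$ would have a cyclic extension of degree $p$ in $L$. So $\dim A=2$ and $p\le7$, and $\Delta$ acts faithfully or with kernel $Z$.

If the kernel is $Z$, then $\tau$ has eigenvalues $1$ and $-1$ on $A$. So $A\rtimes\langle\tau\rangle$ has a quotient of order $p$. This gives a cyclic extension of $k$ of degree $p$ inside $L$, necessarily unramified outside 2, against Lemma \ref{quartic}.

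If the action is faithful, an element of order 8 has eigenvalues $\zeta_8^{\pm1}$, so its trace is a square root of 2 and $p=7$. The residue degree $f$ of 2 in $R$ is a power of 2, so $7\nmid2^f-1$ and $M/R$ is unramified over 2. Inertia at 2 in $M$ thus has order 4, and $\delta\ge1/2$. Now (\ref{deg}) gives
$$784=[M:\Q]\le\nu(48.5)<700,$$
a contradiction. Hence $L'=R$.
\end{proof}

\section{A comment on stem fields}\label{Com}

The other result labeled a theorem in \cite{BK} is a discriminant formula, proved there with double cosets. It was not needed above, and it too has a short proof. The argument is the classical one behind Artin's conductor-discriminant formula, cf.\ \cite[VI]{Se1}.

\begin{proposition}[{\cite[Thm.~3.1]{BK}}]
Let $M/k$ be a Galois extension of number fields whose group $\Gamma$ acts transitively on a set $X$, and let $k_x$ be the fixed field of the stabilizer $\Gamma_x$. Let $\cI=\cI_0\supseteq\cI_1\supseteq\cdots$ be the ramification groups at a prime $\mathfrak P$ of $M$ over $\mathfrak p$. Then
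$$\ord_{\mathfrak p}(d_{k_x/k})=\sum_{m\ge0}\frac{|X|-|\cI_m\backslash X|}{[\cI:\cI_m]} .$$
\end{proposition}

\begin{proof}
The discriminant is the norm of the different, so $d_{k_x/k}\cO_M=\prod_{y\in X}\mathfrak D_{k_y/k}\cO_M$. Take orders at $\mathfrak P$ and apply Hilbert's formula to $M/k$ and $M/k_y$:
$$|\cI|\,\ord_{\mathfrak p}(d_{k_x/k})=\sum_{m\ge0}\,\sum_{y\in X}\bigl(|\cI_m|-|\cI_m\cap\Gamma_y|\bigr).$$
Each $\cI_m$-orbit contributes $|\cI_m|$ to $\sum_y|\cI_m\cap\Gamma_y|$, and the formula follows.
\end{proof}

\end{document}
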